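\documentclass[aps,prd,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sW}{\mathsf W}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sP}{\mathsf P}
\newcommand{\cM}{\mathcal M}
\newcommand{\head}[1]{\medskip\noindent{\it #1}\ }
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\begin{document}
\title{Which Higgs Couplings Are Possible?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgess, Matias and Pospelov sorted theories of a new scalar $h$ into classes according to the rough size of its couplings. This paper replaces that survey by an exact tree-level map of renormalizable Higgs sectors with $\rho=1$, any number of multiplets, and a given maximum isospin. Four explicit inequalities on the vertices of $h$ are necessary. Every point which obeys them strictly is realized by a quartic potential with a unique vacuum, in which all other scalars are as heavy as desired. The $hWW$ and $hZZ$ couplings fill an ellipse, or the convex hull of two ellipses. When the heavy scalars are integrated out, this region is the only restriction on the two-derivative effective theory, to any finite order in $h$. All the classes left empty in the survey are populated.
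\end{abstract}
\maketitle

\section{Motivation}

This paper takes up the program of Burgess, Matias and Pospelov \cite{BMP,BMPlong}, who asked what the couplings of a single new scalar reveal about the theory behind it. They drew a map with twelve classes, five of them without examples. They also found inequalities for the $hWW$ and $hZZ$ couplings which depend on the electroweak representations present.

More is now known about particular sectors. Let $\kappa_V$ and $\kappa_{2V}$ be the $hVV$ and $hhVV$ vertices, $V=W,Z$, in units of their Standard Model (SM) values. General expressions for $\kappa_V$ are collected in ref.~\cite{KKY}. Logan and Roy \cite{LRoy} found the maxima $\kappa_W=\sqrt3$ and $\kappa_Z=2$ in a triplet model. Logan and Rentala \cite{LRen} obtained $\kappa_V^2\le 4T(T+1)/3$ in custodially symmetric models of isospin $T$. Chiang and Yagyu \cite{CY} traced the ellipses in the $(\kappa_W,\kappa_Z)$ plane given by two exotic multiplets with fixed vacuum expectation values (vevs). De Lima, Stolarski and Wu \cite{dLSW} scanned larger sectors, treating vevs and mixing angles as independent, and cautioned that some of their points might not come from a potential. The closest general result is that of Englert, Naskar and Sutherland \cite{ENS}, who showed $\kappa_{2V}\ge\kappa_V^2$ for any custodial sector.

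These results give necessary conditions, or the reach of chosen models. But given a list of couplings, is there any model which produces it? An answer needs a complete set of inequalities. It also needs a stable potential for each allowed point, and this is not automatic, because large multiplets tend to bring accidental symmetries and unwanted Goldstone bosons \cite{HT,CY}.

We supply both. The inequalities extend the Cauchy--Schwarz argument of ref.~\cite{ENS}. The potentials build on two known ideas. One is to pass a vev to a large multiplet through intermediate multiplets \cite{HT}. The other is to let a singlet steer the Higgs fields along a steep valley, whose geometry then fixes the effective theory \cite{CCLS,ACHW}. Ref.~\cite{ACHW} does this for one doublet, with a potential which is in general not renormalizable. The geometrical counterpart is equivariant isometric embedding \cite{MS}, where neither a bound on isospin nor a quartic potential is required.

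\section{The Framework}

\head{1. Assumptions}
A model has the SM gauge group, finitely many scalar multiplets with canonical kinetic terms, and a gauge-invariant potential of degree at most four. Its vacuum is a global minimum which preserves colour and electric charge and gives $\rho=1$. We assume neither CP nor custodial symmetry. The scalar $h$ is a neutral, colourless mass eigenstate of mass $m>0$. We work at tree level, except in Sec.~III.4, and set $v=246$~GeV to one.

Only colourless multiplets with a neutral member matter. With $Q=T_3+Y$, and after conjugation if necessary, such a multiplet has a {\it type} $(T,Y)$ with $0\le Y\le T$ and $T-Y$ an integer. Fix an integer or half-integer $J\ge1$ and an integer $R\ge\lfloor J\rfloor$. The class $\cM(J,R)$ consists of the models whose types obey
\[
T\le J\quad\text{if }Y\ne0,\qquad\qquad T\le R\quad\text{if }Y=0 .
\]
Thus $\cM(J,\lfloor J\rfloor)$ contains all models with isospin at most $J$. We call the class {\it regular} if $R\ge J$, and {\it exceptional} if $R=J-\frac12$.

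\head{2. Couplings}
The interactions of interest are
\begin{equation}
{\cal L}=\tfrac12(\partial h)^2-U(h)+m_W^2F_W(h)\,W^+_\mu W^{-\mu}
+\tfrac12m_Z^2F_Z(h)\,Z_\mu Z^\mu-\bigl[\bar f_L M(h)f_R+{\rm h.c.}\bigr],
\label{L}
\end{equation}
where $f$ denotes the quarks and charged leptons. Setting all other scalar mass eigenstates to zero defines the {\it vertices} of $h$:
\begin{equation}
F_V=1+2\kappa_Vh+\kappa_{2V}h^2,\qquad
U=\frac{m^2}{2}h^2+\frac{\nu}{3!}h^3+\frac{\lambda}{4!}h^4,\qquad M=M_0+M_1h .
\label{vert}
\end{equation}
These are all the couplings up to dimension four in ref.~\cite{BMP}, whose notation is $a_V=2m_V^2\kappa_V/v$ and $b_V=2m_V^2\kappa_{2V}/v^2$. The complex, charge-conserving matrix $M_1$ contains the scalar and pseudoscalar Yukawa couplings. Integrating out the other scalars defines instead the {\it effective} couplings, which include heavy-scalar exchange. We treat both notions.

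Normalize each multiplet, real or complex, to have kinetic term $\frac12|D\phi_i|^2$. On neutral configurations these terms give
\begin{equation}
F_W=\sum_i w_i|\phi_i^0|^2,\qquad F_Z=\sum_i z_i|\phi_i^0|^2,\qquad
w=2[T(T+1)-Y^2],\qquad z=4Y^2 .
\label{F}
\end{equation}
Along the direction of $h$ we have $\phi^0_i=v_i+n_ih$, with $\sum_i|n_i|^2=1$. Hence
\begin{equation}
\sW\equiv\begin{pmatrix}1&\kappa_W\\ \kappa_W&\kappa_{2W}\end{pmatrix}=\sum_iw_iX_i,\qquad
\sZ\equiv\begin{pmatrix}1&\kappa_Z\\ \kappa_Z&\kappa_{2Z}\end{pmatrix}=\sum_iz_iX_i,\qquad
X_i={\rm Re}\begin{pmatrix}|v_i|^2&v_i^*n_i\\ n_i^*v_i&|n_i|^2\end{pmatrix}\succeq0 .
\label{gram}
\end{equation}
Matrix indices take the values $0,1$. The symbols $\succeq0$ and $\succ0$ mean positive semidefinite and positive definite.

\head{3. Three types suffice}
Put $p=2Jw-z$ and $\sP=2J\sW-\sZ$. Since $T(T+1)-Y^2\ge Y$, every allowed type has
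\begin{equation}
p\ge4Y(J-Y)\ge0 .
\label{ppos}
\end{equation}
The extreme types and their weights are
\[
\begin{array}{lll}
A=(R,0):\quad & z_A=0,\quad & p_A=4JR(R+1),\\
B=(J,\frac12): & z_B=1, & p_B=(J+1)(4J^2-1),\\
C=(J,J): & z_C=4J^2,\quad & p_C=0 .
\end{array}
\]
Type $B$ is used only in the exceptional case.

\claim{Lemma 1}{For every model in $\cM(J,R)$ there are real matrices $X_A,X_B,X_C\succeq0$, with $X_B=0$ in the regular case, such that
\begin{equation}
\sZ=X_B+z_CX_C,\qquad \sP=p_AX_A+p_BX_B,\qquad \tau\equiv(X_A+X_B+X_C)_{11}\le1 .
\label{ABC}
\end{equation}}

\noindent{\it Proof.}
It is enough to write the weights $(z,p)$ of each allowed type as a combination of those of $A,B,C$, with coefficients $\theta_A,\theta_B,\theta_C\ge0$ whose sum is at most one. We then take $X_A=\sum_i\theta_A(i)X_i$, and likewise for $B$ and $C$.

If $Y=0$, take $\theta_A=T(T+1)/[R(R+1)]$ and the others zero. If $Y\neq0$ and the class is regular, take $\theta_A=p/p_A$, $\theta_B=0$ and $\theta_C=z/z_C$. By eq.~(\ref{ppos}) and $R\ge J$,
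\[
\theta_A+\theta_C\le\frac{p}{4J^2(J+1)}+\frac{z}{4J^2}=\frac{T(T+1)}{J(J+1)}\le1 .
\]
If $Y\ne0$ and the class is exceptional, then $\frac12\le Y\le T\le J$, so the ratio $Y^2/[T(T+1)]$ lies between its values for $B$ and $C$. The pair $(T(T+1),Y^2)$ is therefore a nonnegative combination of the pairs for $B$ and $C$. Its first component gives $\theta_B+\theta_C=T(T+1)/[J(J+1)]\le1$. The weights are linear in this pair. \hfill$\square$

\head{4. Quartic potentials with a prescribed valley}
Let $e_\alpha$ be the neutral unit vector in a multiplet of type $\alpha$. In the following construction all non-singlet multiplets are complex. One with $Y=0$ counts as two real multiplets.

\claim{Lemma 2}{Let $\delta,\beta>0$, and let $r_i(s)$ be finitely many real polynomials of degree at most $k$, each assigned an allowed non-singlet type $\alpha(i)$. Introduce multiplets $\phi_i$ of these types, one further multiplet $E_\alpha$ of each allowed non-singlet type, and real singlets $\sigma_1,\dots,\sigma_k$. There is a gauge-invariant quartic polynomial $S\ge0$ whose zeros are exactly the gauge transforms of the curve
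\begin{equation}
\Gamma(s):\qquad E_\alpha=\delta\,e_\alpha,\qquad \phi_i=r_i(s)\,e_{\alpha(i)},\qquad \sigma_j=\beta s^j .
\label{curve}
\end{equation}
The kernel of its Hessian at $\Gamma(s)$ is spanned by $\Gamma'(s)$ and the three gauge directions.}

\noindent{\it Proof.}
Call the doublet among the $E_\alpha$ simply $E$. Each other type $\alpha$ is the highest-isospin part of a product of two smaller multiplets $\alpha',\alpha''$:
\begin{itemize}
\item for $Y\ne0$, use $(T-\frac12,Y-\frac12)$ and the doublet;
\item for $(1,0)$, use the doublet and its conjugate $i\tau_2E^*$;
\item for $(T,0)$ with $T\ge2$, use $(T-1,0)$ and $(1,0)$.
\end{itemize}
All these factors are allowed, because $R\ge\lfloor J\rfloor$. Clebsch--Gordan coefficients for the highest isospin never vanish, so the projected product obeys $[e_{\alpha'}e_{\alpha''}]_\alpha=c_\alpha e_\alpha$ with $c_\alpha\ne0$.

Define the field $s=\sigma_1/\beta$. For a polynomial $r(s)$ of degree at most $k$, let $\hat r$ be the affine function of the singlets obtained by replacing $s^j$ with $\sigma_j/\beta$ for $j\ge1$. Set
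\begin{equation}
S=\bigl(|E|^2-\delta^2\bigr)^2
+\sum_{\alpha\ne{\rm doublet}}\Bigl|\delta\, c_\alpha E_\alpha-[E_{\alpha'}E_{\alpha''}]_\alpha\Bigr|^2
+\sum_{j=2}^k(\sigma_j-s\,\sigma_{j-1})^2
+\sum_i\bigl|\delta\,\phi_i-\hat r_i\,E_{\alpha(i)}\bigr|^2 .
\label{S}
\end{equation}
This is gauge invariant and quartic. At a zero, the first term allows us to rotate $E$ to $\delta$ times its neutral unit vector. The second term then fixes each $E_\alpha$, by induction on $T$. The third fixes $\sigma_j$, and the fourth fixes $\phi_i$. The result is eq.~(\ref{curve}).

The kernel of the Hessian is the common kernel of the linearized constraints. These leave three variations of $E$ and the variation of $\sigma_1$ free, and they determine all the others in the same order as before. The kernel therefore has dimension four, and it contains the four independent directions stated. \hfill$\square$

\medskip
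The unbroken electroweak group on $\Gamma$ is electromagnetism. The tangent $\Gamma'$ is real and neutral, so it is orthogonal to the gauge directions.

\section{Consequences}

\head{1. The exact map of the vertices}
Write $\Delta_V=\kappa_{2V}-\kappa_V^2$. Put $\Xi=0$ in the regular case. In the exceptional case, when $\sZ,\sP\succeq0$, put
\begin{equation}
\Xi=\frac{4J+1}{4J^2}\,\max\bigl\{x_1^2:\ x=(x_0,x_1)^T\in\mathbb R^2,\ \ xx^T\preceq\sZ,\ \ p_B\,xx^T\preceq\sP\bigr\}.
\label{Xi}
\end{equation}
For $\sZ,\sP\succ0$ the maximum is reached at the highest point common to the ellipses $x^T\sZ^{-1}x\le1$ and $p_B\,x^T\sP^{-1}x\le1$. This is the top of one ellipse or a crossing of their boundaries, so it is found by solving a quadratic equation.

\claim{Theorem 1}{Every model in $\cM(J,R)$ obeys
\begin{subequations}\label{main}
\begin{align}
&\Delta_Z\ge0,\label{a}\\
&\Delta_W\ge\frac{\Delta_Z}{2J}+\frac{(\kappa_W-\kappa_Z)^2}{2J-1},\label{b}\\
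&\frac{2J\kappa_{2W}-\kappa_{2Z}}{4JR(R+1)}+\frac{\kappa_{2Z}}{4J^2}\le1+\Xi,\label{c}\\
&\nu^2\le3m^2\lambda .\label{d}
\end{align}
\end{subequations}
Conversely, take any vertices (\ref{vert}) which obey these inequalities strictly, with arbitrary $M_0$ and $M_1$. They are exactly the vertices of a model in $\cM(J,R)$ whose vacuum is unique up to gauge transformations, and whose other physical scalars are all heavier than any prescribed mass. Every solution of (\ref{main}) is a limit of such points.}

For integer $J=R$, inequality (\ref{c}) reads $2\kappa_{2W}+\kappa_{2Z}\le4J(J+1)$. Inequality (\ref{a}) is that of ref.~\cite{ENS} applied to the $Z$, and (\ref{d}) is the familiar discriminant condition. The new content is (\ref{b}), the sharp form of (\ref{c}), and the completeness of the list.

\medskip\noindent{\it Proof of necessity.}
We have $\sZ_{00}=1$ and $\sP_{00}=2J-1>0$. The corresponding Schur complements are $\Delta_Z$ and
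\[
2J\kappa_{2W}-\kappa_{2Z}-\frac{(2J\kappa_W-\kappa_Z)^2}{2J-1}
=2J\Delta_W-\Delta_Z-\frac{2J}{2J-1}(\kappa_W-\kappa_Z)^2 .
\]
So (\ref{a}) and (\ref{b}) state that $\sZ\succeq0$ and $\sP\succeq0$, and both follow from Lemma 1.

Let $L$ be the left side of (\ref{c}). Eliminating $X_A$ and $X_C$ from eq.~(\ref{ABC}) gives
\begin{equation}
\tau=L-\frac{4J+1}{4J^2}\,(X_B)_{11},
\label{tau}
\end{equation}
where we used $p_B/p_A=(J+1)/J$ in the exceptional case. If $(X_B)_{11}=0$, this proves (\ref{c}). Otherwise put $x_a=(X_B)_{a1}/\sqrt{(X_B)_{11}}$. Then $x_1^2=(X_B)_{11}$ and $xx^T\preceq X_B$. Since $X_B\preceq\sZ$ and $p_BX_B\preceq\sP$, this $x$ is admissible in eq.~(\ref{Xi}), and (\ref{c}) follows again.

Finally, $U(h)\ge0$ for all $h$, because the vacuum is a global minimum. The discriminant of $U/h^2$ gives (\ref{d}).

\medskip\noindent{\it Proof of sufficiency.}
{\it (i) Choice of matrices.} Suppose (\ref{a})--(\ref{c}) hold. Take $X_B=0$ in the regular case, and $X_B=xx^T$ with $x$ a maximizer in the exceptional case. By eq.~(\ref{tau}), this gives a solution of eq.~(\ref{ABC}).

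Call a solution {\it strict} if $X_A,X_C\succ0$ and $\tau<1$. If the three inequalities are strict, replacing $X_B$ by $(1-t)X_B$ with small $t>0$ gives a strict solution. Indeed, then $z_CX_C\succeq t\sZ\succ0$ and $p_AX_A\succeq t\sP\succ0$. Conversely, a strict solution makes all three inequalities strict.

They are strict at the reference point $\kappa_W=\kappa_Z=0$, $\kappa_{2W}=\kappa_{2Z}=\kappa_*$, for small $\kappa_*>0$. Mixing any solution of eq.~(\ref{ABC}) with a small amount of a strict solution at this point makes it strict. Since we may also increase $\lambda$ slightly, the last sentence of the theorem follows.

{\it (ii) Choice of fields.} Start from a strict solution. Introduce the fields $E_\alpha$ of Lemma 2, and a doublet $\phi_*$ with $(v_*,n_*)=(0,\delta)$. They add terms of order $\delta^2$ to $\sZ$ and $\sP$. Cancel these by shifting $X_C$ and $X_A$ respectively. For small $\delta$ both matrices stay positive, and $\tau+\delta^2<1$.

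Write each of $X_A,X_B,X_C$ as a sum of at most two real matrices $(v_i,n_i)^T(v_i,n_i)$, and introduce one multiplet of the corresponding type for each term. Counting $\phi_*$ among the $\phi_i$, apply Lemma 2 with
\[
k=1,\qquad r_i(s)=v_i+n_is,\qquad \beta^2=1-\sum_in_i^2>0 .
\]
Then $\Gamma$ is a straight line with unit tangent. Along it, eq.~(\ref{F}) gives exactly the required $F_W$ and $F_Z$.

{\it (iii) The potential.} Define the gauge-invariant quadratic polynomial
\[
D=\sum_in_i\left[\frac{{\rm Re}\,E_{\alpha(i)}^\dagger\phi_i}{\delta}
-\frac{v_i}{2}\left(1+\frac{|E_{\alpha(i)}|^2}{\delta^2}\right)-n_is\right].
\]
It vanishes on $\Gamma$. In its linearization at $\Gamma(0)$ the variations of the $E_\alpha$ cancel. To first order, therefore,
\begin{equation}
s+D=\sum_in_i\,({\rm Re}\,\phi_i^0-v_i)+\beta\sigma_1\equiv h ,
\label{hlin}
\end{equation}
which is the Cartesian coordinate along $\Gamma'$. Now take the quartic potential
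\begin{equation}
V=\Lambda\,(S+D^2)+U(s)+m^2\bigl(sD+\tfrac12D^2\bigr).
\label{V}
\end{equation}
Strictness of (\ref{d}) gives $U(s)\ge cs^2$ for some $c>0$. For $4c\Lambda>m^4$ the form $cs^2+m^2sD+\Lambda D^2$ is positive definite in $(s,D)$. Hence $V\ge0$, and $V=0$ exactly on the gauge orbit of $\Gamma(0)$.

{\it (iv) Masses and remaining vertices.} By eq.~(\ref{hlin}), the quadratic part of $V$ is $\frac12m^2h^2$ plus $\Lambda$ times the quadratic part of $S+D^2$. By Lemma 2 the latter is nonnegative, and its kernel is spanned by $\Gamma'$ and the gauge directions. Thus $h$ is an exact eigenstate of mass $m$, and every other physical scalar has a squared mass equal to $\Lambda$ times a positive constant. On $\Gamma$ we have $V=U(h)$, which gives the required $\nu$ and $\lambda$.

Couple the fermions to $E$ with matrix $M_0/\delta$ and to $\phi_*$ with matrix $M_1/\delta$, using the conjugate doublets for up-type quarks. This gives $M=M_0+M_1h$. \hfill$\square$

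\medskip
The gradient of $S+D^2$ vanishes all along $\Gamma$, so vertices with a single heavy leg do not grow with $\Lambda$. In these models heavy exchange is $O(1/\Lambda)$, and the vertices become the effective couplings as $\Lambda\to\infty$.

\head{2. The $hWW$ and $hZZ$ couplings}
Consider the two ellipses
\begin{align}
{\cal E}_1:&\quad \frac{\kappa_Z^2}{4J^2}+\frac{(2J\kappa_W-\kappa_Z)^2}{4J(2J-1)R(R+1)}\le1,\label{E1}\\
{\cal E}_2:&\quad \frac{(2\kappa_W+\kappa_Z)^2}{12J(J+1)}+\frac{4(J+1)(\kappa_W-\kappa_Z)^2}{3(2J-1)^2(2J+3)}\le1 .\label{E2}
\end{align}
Let $K$ be ${\cal E}_1$ in the regular case, and the convex hull of ${\cal E}_1\cup{\cal E}_2$ in the exceptional case. Table 1 gives examples.

\claim{Theorem 2}{Every model in $\cM(J,R)$ has $(\kappa_W,\kappa_Z)\in K$. Every interior point of $K$ is realized by a model as in Theorem 1.}

\noindent{\it Proof.}
Let $K'$ be the set of $(\kappa_W,\kappa_Z)$ arising from solutions of eq.~(\ref{ABC}). It is compact and convex. Positivity of $X_\alpha$, for $\alpha=A,B,C$, means that $(X_\alpha)_{00}=v_\alpha^2$ and $(X_\alpha)_{01}=v_\alpha n_\alpha$, with real numbers obeying $n_\alpha^2\le(X_\alpha)_{11}$. So $K'$ consists of the points
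\[
\Bigl(\sum_\alpha w_\alpha v_\alpha n_\alpha,\ \sum_\alpha z_\alpha v_\alpha n_\alpha\Bigr),\qquad
\sum_\alpha n_\alpha^2\le1,\qquad v_B^2+z_Cv_C^2=1,\qquad p_Av_A^2+p_Bv_B^2=2J-1 .
\]
If $v_B=0$, then up to signs $\kappa_Z=2Jn_C$ and $2J\kappa_W-\kappa_Z=\sqrt{(2J-1)p_A}\;n_A$. This gives ${\cal E}_1$, so $K'=K$ in the regular case.

In the exceptional case the allowed $(v_A^2,v_B^2,v_C^2)$ form a segment with ends $v_B=0$ and $v_A=0$. At fixed vevs,
\[
\max_n\,(a\kappa_W+b\kappa_Z)^2=\sum_\alpha v_\alpha^2\,(aw_\alpha+bz_\alpha)^2 .
\]
This is linear along the segment, so it is largest at an end. Thus $K'$ has the same support function as the convex hull of the two end ellipses, and equals that hull.

At the end $v_A=0$, both remaining types have $2w+z=4J(J+1)$. Their values of $d=w-z$ are $d_B=(2J-1)(2J+3)/2$ and $d_C=-2J(2J-1)$. The constraints on the vevs become $\sum d_\alpha v_\alpha^2=0$ and $\sum v_\alpha^2=3/[4J(J+1)]$. The vectors with components $(2w_\alpha+z_\alpha)v_\alpha$ and $d_\alpha v_\alpha$ are therefore orthogonal, with squared lengths
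\[
12J(J+1)\qquad\text{and}\qquad -d_Bd_C\sum_\alpha v_\alpha^2=\frac{3(2J-1)^2(2J+3)}{4(J+1)} .
\]
Their scalar products with $n$ are $2\kappa_W+\kappa_Z$ and $\kappa_W-\kappa_Z$. This gives ${\cal E}_2$, so again $K'=K$.

If $\kappa$ is interior to $K$, then $\kappa/(1-t)\in K$ for small $t>0$. Mix a solution at that point with a strict solution at the reference point, with weights $1-t$ and $t$. The result is a strict solution at $\kappa$, and Theorem 1 applies. \hfill$\square$

\medskip
For integer $J=R$ the extreme values are $\kappa_W^2=J(2J+1)$ and $\kappa_Z^2=4J^2$. On the line $\kappa_W=\kappa_Z$ the extreme value is $\kappa_V^2=4J(J+1)/3$. The maxima found in refs.~\cite{LRoy,LRen} for integer isospin are thus particular boundary points of $K$.

\head{3. The effective theory to all orders}
Heavy exchange does not alter the trilinear couplings of a mass eigenstate, so $(\kappa_W,\kappa_Z)\in K$ holds also for the effective couplings. Apart from $m^2>0$, no other restriction on the coefficients of eq.~(\ref{L}) survives.

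\claim{Theorem 3}{Let $F_V=1+2\kappa_Vh+\cdots$, $U=\frac12m^2h^2+\cdots$ and $M(h)$ be arbitrary polynomials, with $m^2>0$ and $(\kappa_W,\kappa_Z)$ interior to $K$. For each $k\ge2$ there is a family of models in $\cM(J,R)$, with a unique vacuum orbit and heavy masses of order $\sqrt\Lambda$, whose tree-level effective Lagrangian in the limit $\Lambda\to\infty$ agrees with eq.~(\ref{L}) through order $h^k$.}

\noindent{\it Proof.}
Take a strict solution at $(\kappa_W,\kappa_Z)$, and let $g_i(h)=v_i+n_ih$ and $\beta$ be as in step (ii) above. Add doublets with profiles $g(h)=\delta h^j$ for $j=2,\dots,k$. Their Yukawa couplings reproduce $M(h)$ through order $h^k$.

Because $X_A,X_C\succ0$, there is a multiplet of type $A$ and one of type $C$ with nonzero vev. Redefine these two profiles so that eq.~(\ref{F}) gives the prescribed $F_Z$ and $2JF_W-F_Z$ exactly. Since $z_A=p_C=0$, each condition involves only one of the two profiles, and has the form $g_i^2=v_i^2+2v_in_ih+O(h^2)$. It has an analytic solution near $h=0$ with unchanged value and slope.

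Define $s(h)$ as the increasing solution of
\[
\beta^2\Bigl(\sum_{j=1}^kj^2s^{2j-2}\Bigr)\Bigl(\frac{ds}{dh}\Bigr)^2=1-\sum_ig_i'(h)^2,\qquad s(0)=0 .
\]
It is analytic with $s'(0)=1$, and hence invertible near zero. By construction, $h$ is arc length along the curve $\phi_i^0=g_i(h)$, $\sigma_j=\beta s(h)^j$. Apply Lemma 2 with $r_i(s)$ equal to the Taylor polynomial of degree $k$ of $g_i(h(s))$. The truncation changes both the curve and its arc length by $O(s^{k+1})$.

Since $m^2>0$, we can write $U(h(s))$ as half the square of an analytic function which vanishes at $s=0$. Let $u(s)$ be the Taylor polynomial of degree $k$ of that function, and take
\[
V=\Lambda S+\tfrac12\hat u^{\,2}+\sigma_k^2 .
\]
This potential is nonnegative and vanishes only on the orbit of $\Gamma(0)$. On $\Gamma$ it equals $U+O(s^{k+1})$.

In unitary gauge, use as coordinates the arc length along $\Gamma$ and the displacements normal to it. By Lemma 2 the normal fields have mass matrix $\Lambda$ times a positive definite matrix, plus terms of order one. Their sources do not depend on $\Lambda$, because the gradient of $S$ vanishes on $\Gamma$. Eliminating them at tree level therefore changes each coefficient in the Lagrangian by $O(1/\Lambda)$. The limit is the original Lagrangian restricted to $\Gamma$, and this agrees with eq.~(\ref{L}) through order $h^k$. \hfill$\square$

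\head{4. The empty classes}
Ref.~\cite{BMP} also lists six couplings of dimension five: the CP-even and CP-odd couplings of $h$ to $gg$, $\gamma\gamma$ and $Z\gamma$. At one loop these are unrestricted.

To see this, add heavy Dirac fermions in the representations $({\bf 8},{\bf 1})_0$, $({\bf 1},{\bf 1})_1$ and $({\bf 1},{\bf 2})_{1/2}$ to a model of Theorem 1. Give each a scalar and a pseudoscalar coupling to $\sigma_1$, which contains $h$ with coefficient $\beta\neq0$. The vertices (\ref{vert}) do not change. The fermion loops shift the CP-even and CP-odd coefficients in proportion to the scalar and pseudoscalar couplings respectively \cite{BMPlong}. The octet shifts only $gg$. The other two shift $(\gamma\gamma,Z\gamma)$, up to fixed normalizations, along
\[
\sum\bigl(Q^2,\ Q(T_3-Q\sin^2\theta_W)\bigr)=(1,-\sin^2\theta_W)\quad\text{and}\quad(1,\tfrac12-\sin^2\theta_W).
\]
These directions are independent, so all six coefficients can be shifted by arbitrary real amounts.

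The classes of ref.~\cite{BMP} record whether the $hVV$, Yukawa, $h\gamma\gamma$ and $hgg$ couplings are each large or small. Work in $\cM(1,1)$ with $m<2m_W$. Choose $\kappa_W=\kappa_Z$ equal to $0$ or $1$, both of which are interior to $K$. Let the $ht\bar t$ coupling be zero or of order one, and set the other Yukawa couplings of $h$ to SM fermions to zero. The one-loop $\gamma\gamma$ and $gg$ form factors are then real, and the new fermions can set each to zero or to any other value.

All sixteen combinations therefore occur. They include the five listed without examples and the four omitted from the table of ref.~\cite{BMP}. Some of the five are now familiar from singlets coupled to vector-like matter \cite{LLS}. In the four omitted classes our models cancel the $W$ loop by tuning, which is consistent with the expectation that such classes are not generic.

\head{5. Lessons and limits}
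The map has three practical uses.
\begin{enumerate}
\item {\it Unequal $hWW$ and $hZZ$ couplings force an excess in the $hhWW$ vertex.} Tree-level unitarity requires $T\le7/2$ for complex multiplets and $T\le4$ for real ones \cite{HLP}. Every weakly coupled model of the kind considered here thus lies in $\cM(7/2,4)$, and obeys
\[
\kappa_{2W}-\kappa_W^2\ \ge\ \tfrac17(\kappa_{2Z}-\kappa_Z^2)+\tfrac16(\kappa_W-\kappa_Z)^2 .
\]
\item {\it The vertices of $h$ bound the charges of unseen scalars.} The proof of (\ref{b}) needs only eq.~(\ref{ppos}), and hence only $Y\le J$. A multiplet of type $(T,Y)$ contains a state of charge $T+Y\ge2Y$. If $\kappa_W\ne\kappa_Z$, there must therefore be a scalar of charge at least $1+(\kappa_W-\kappa_Z)^2/\Delta_W$.
\item {\it The wrong-sign point $\kappa_W=-\kappa_Z=1$ needs isospin at least $3/2$.} For $J=R=1$ the left side of eq.~(\ref{E1}) is $11/8$, so no collection of singlets, doublets and triplets reaches it. For $J=3/2$ the left side of eq.~(\ref{E2}) is $26/45$, so quadruplets do. By the first item, this point requires $\kappa_{2W}\ge5/3$ in every weakly coupled model.
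\end{enumerate}

The existence statements are made at tree level and away from the boundary. They do not limit the number of multiplets or the size of the quartic and Yukawa couplings. Perturbativity at $m=125$~GeV, precision data and direct searches will select a smaller region, which we have not determined. The necessary conditions hold regardless. By Theorem 3, however, the inequalities (\ref{main}) can be tested on multi-Higgs data only when heavy-scalar exchange is negligible or is fitted separately.

\begin{table}[h]
\begin{center}
{\bf Table 1}\\[6pt]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|l|l|l}
\hline
$(J,R)$ & Largest multiplets & Region $K$ & Lower bound on $\Delta_W$\\
\hline
$(1,1)$ & Triplets & $\kappa_Z^2/4+(2\kappa_W-\kappa_Z)^2/8\le1$ & $\Delta_Z/2+(\kappa_W-\kappa_Z)^2$\\
\hline
$(\frac32,1)$ & Quadruplets & Convex hull of $\kappa_Z^2/9+(3\kappa_W-\kappa_Z)^2/24\le1$ & $\Delta_Z/3+(\kappa_W-\kappa_Z)^2/2$\\
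 & & and $(2\kappa_W+\kappa_Z)^2/45+5(\kappa_W-\kappa_Z)^2/36\le1$ & \\
\hline
$(2,2)$ & Quintets & $\kappa_Z^2/16+(4\kappa_W-\kappa_Z)^2/144\le1$ & $\Delta_Z/4+(\kappa_W-\kappa_Z)^2/3$\\
\hline
$(3,3)$ & Septets & $\kappa_Z^2/36+(6\kappa_W-\kappa_Z)^2/720\le1$ & $\Delta_Z/6+(\kappa_W-\kappa_Z)^2/5$\\
\hline
$(\frac72,4)$ & Unitarity limit & $\kappa_Z^2/49+(7\kappa_W-\kappa_Z)^2/1680\le1$ & $\Delta_Z/7+(\kappa_W-\kappa_Z)^2/6$\\
\hline
\end{tabular}
\end{center}
\caption{The closure of the attainable $(\kappa_W,\kappa_Z)$ region, and inequality (\ref{b}), for several classes $\cM(J,R)$. Each row allows any number of multiplets. Here $\Delta_V=\kappa_{2V}-\kappa_V^2$.}
\end{table}

\end{document}
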